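# An elementary local proof of the Jacquet–Langlands correspondence in prime degree, and with rational coefficients in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the cohomology of the Drinfeld tower, Mieda constructed the local Jacquet–Langlands correspondence on rational Grothendieck groups and proved that it preserves irreducibility in prime degree. We prove both results locally, without geometry, for division algebras of any invariant. Rationality comes from Galois conjugation of character values. In odd prime degree, an isometry between the trace forms of the division algebra and the matrix algebra reduces the theorem to one inner product.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, let $G=\mathrm{GL}_n(F)$, and let $D$ be a central division algebra of dimension $n^2$ over $F$. On $D$, trace, determinant and characteristic polynomial mean the reduced ones. An element of $G$ is *elliptic*, and an element of $D^\times$ is *regular*, if its characteristic polynomial is irreducible. For regular $h$, let $g_h\in G$ have the same characteristic polynomial.

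Write $\theta_\rho$ for the character of a representation $\rho$ of $D^\times$. For a representation $\pi$ of $G$ with character $\Theta_\pi$, put $\theta_\pi(h)=\Theta_\pi(g_h)$. Let $R$ denote the Grothendieck group of smooth complex representations of finite length. Let $\overline R(G)$ be the quotient of $R(G)$ by the properly parabolically induced representations.

**Theorem A.** *For every $n$ there are unique homomorphisms*
$$JL:R(D^\times)_{\mathbb Q}\to\overline R(G)_{\mathbb Q},\qquad LJ:\overline R(G)_{\mathbb Q}\to R(D^\times)_{\mathbb Q}$$
*such that $\theta_\rho=(-1)^{n-1}\theta_{JL(\rho)}$ and $\theta_\pi=(-1)^{n-1}\theta_{LJ(\pi)}$ on regular elements. They are mutually inverse, commute with character twists, and preserve central characters.*

**Theorem B.** *If $n$ is prime, $JL$ induces a bijection from the irreducible representations of $D^\times$ onto the discrete series of $G$.*

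### Previous work

The full correspondence was proved by global trace formulas by Rogawski [Ro] and Deligne–Kazhdan–Vignéras [DKV]. For $n=2$ there are several local treatments, for example [GL, Sn]. In prime degree, the correspondence was described explicitly by Henniart [He] and Bushnell–Henniart [BH1].

For invariant $1/n$, Theorems A and B are Theorems 1.2 and 1.3 of Mieda [M1]. His proof uses the étale cohomology of the Drinfeld tower, a Lefschetz formula for rigid spaces, Faltings's comparison with the Lubin–Tate tower, and a non-cuspidality theorem outside the middle degree. His paper [M2] proves Theorem B for invariant $1/n$ using the Lubin–Tate tower. It is the simplest earlier local proof I know that covers all primes $n$.

### What is new

The proofs below use none of this geometry, no automorphic forms, and no classification of supercuspidal representations. They apply to every invariant and every $p$, including $p=n$. The quoted representation theory concerns only $G$ itself and $\mathrm{GL}_n$ over a finite field.

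The main new tool is the isometry $\Phi:D\to M_n(F)$ of Lemma 3. It transports the inducing datum of a representation $\rho$ of $D^\times$ to that of a supercuspidal $\pi$. It also preserves characteristic polynomials to second order. This gives $\langle\theta_\pi,\theta_\rho\rangle=1$ without computing either character, and both characters have norm one.

Mieda obtains his maps from cohomology. By uniqueness, ours are the same maps; we make no claim about the cohomology itself.

Some techniques are borrowed. Induction from minimal elements follows Carayol [Ca]. Realizing $D$ as a Frobenius twist of a matrix algebra is as in [BH2]. Averaging over small conjugations is standard in character computations; compare [CMS]. Our argument for $n=2$ is in the spirit of [GL, Sn].

## 2. Notation and standard facts

Let $v,\mathcal O,\varpi,k$ be the valuation, integers, a uniformizer and the residue field of $F$. Put $q=|k|$, and let $k_n/k$ have degree $n$. Extend $v$ to $D$ and to algebraic extensions of $F$, keeping $v(\varpi)=1$.

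Write $[X]=X/\varpi^{\mathbb Z}$. The group $[D^\times]$ is profinite, and $\langle\ ,\ \rangle$ is the inner product for its probability measure. Class functions on $G$ are viewed as functions on regular elements of $D^\times$ through $h\mapsto g_h$.

For $\xi\in C_c^\infty([G])$ and elliptic $g$, put $O_g(\xi)=\int_{[G]}\xi(xgx^{-1})\,dx$. Call $\xi$ *cuspidal* if its regular non-elliptic orbital integrals vanish. For such $\xi$ and a locally integrable class function $f$, Weyl's integration formula on both groups gives
$$\int_{[G]}\xi f=\int_{[D^\times]}O_{g_h}(\xi)f(g_h)\,dh.\tag{1}$$

We use the following facts.

* **(S1)** The discrete series form a basis of $\overline R(G)$, and properly induced characters vanish on elliptic elements. The twist of the Steinberg representation by $\chi$ has $\theta=(-1)^{n-1}\chi\circ\det$. For prime $n$, all other discrete series are supercuspidal [Ze; Da, §2.1].
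* **(S2)** The $\theta_\pi$, for $\pi$ in the discrete series of $[G]$, are orthonormal [Ar, §6].
* **(S3)** A matrix coefficient $\xi$ of a supercuspidal $\pi$ of $[G]$ is cuspidal, and $O_g(\xi)=\xi(1)\Theta_\pi(g)/\deg\pi$ for elliptic $g$, where $\deg\pi$ is the formal degree. Also, $\Theta_\pi$ is supported on the conjugates of a compact subset of $[G]$ [HC1].
* **(S4)** Let $H\supset F^\times$ be open and compact modulo centre, and let $\Lambda$ be an irreducible representation of $[H]$ intertwined only by elements of $H$. Then $\pi=\text{c-Ind}_H^G\Lambda$ is irreducible and supercuspidal. This applies when $[H]=\mathrm{GL}_n(\mathcal O)$ and $\Lambda$ is inflated from an irreducible cuspidal representation of $\mathrm{GL}_n(k)$ [Ca].

In (S4), give $[H]$ volume one. Then $\deg\pi=\dim\Lambda$, and $\lambda=\operatorname{tr}\Lambda$, extended by zero, is a sum of matrix coefficients. So (S3) and (1) give, for every bounded measurable class function $f$ on $[G]$,
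$$\int_{[H]}\lambda\overline f=\langle\theta_\pi,f\rangle.\tag{2}$$
In particular, the values of $f$ off the elliptic set do not matter.

Theorem A uses three more facts.

* **(S5)** Let $s\in G$ have centralizer $\mathrm{GL}_r(F')$, where $F'=F[s]$ is a field. For small regular $Y\in M_r(F')$, the function $\Theta_\pi(s\exp Y)$ is a linear combination of Fourier transforms of nilpotent orbital integrals [HC2]. Those of nonzero orbits vanish at elliptic $Y$ [Ho].
* **(S6)** There is a cuspidal $\xi_0$ with $O_g(\xi_0)=1$ for all elliptic $g$, namely a multiple of the Euler–Poincaré function of $\mathrm{PGL}_n(F)$ [Kt, §2].
* **(S7)** A given $\xi\in C_c^\infty([G])$ has nonzero trace on only finitely many discrete series [Wa, VIII.1]. If a cuspidal $\xi$ has trace zero on all irreducible representations, its elliptic orbital integrals vanish [Ka; Ar, §5].

For (S2) and the density statement in (S7) we cite [Ar] because it derives them from the local trace formula.

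## 3. Proof of Theorem A

We first consider representations on which $\varpi$ acts trivially.

**Step 1. Each $\theta_\pi$ extends to a locally constant function on $[D^\times]$.**

Let $h\in D^\times$ and $F'=F[h]$. Embed $F'$ in $M_n(F)$, with centralizer $M_r(F')$, and let $s$ be the image of $h$. A regular element near $h$ is conjugate to $h\exp Y'$, where $Y'$ is small, commutes with $F'$, and has degree $r$ over $F'$. A diagonal conjugate of its companion matrix is a small elliptic $Y\in M_r(F')$. Then $\theta_\pi(h\exp Y')=\Theta_\pi(s\exp Y)$, which is constant by (S5).

Hence $\theta_\pi=\sum_\rho\langle\theta_\pi,\theta_\rho\rangle\theta_\rho$ is a finite sum.

**Step 2. Every locally constant class function $\phi$ on $[D^\times]$ is a finite combination of the $\theta_\pi$ with $\pi$ discrete.**

The fibres of the characteristic polynomial on $D^\times$ are the conjugacy classes. So $\phi$ is a locally constant function on a compact subset of the totally disconnected space of characteristic polynomials of $G$, taken modulo $\varpi^{\mathbb Z}$. Extend it to a locally constant function on that space, and hence on $[G]$.

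The function $\xi=\overline\phi\,\xi_0$ is cuspidal, with elliptic orbital integrals $\overline\phi$. By (1), $\operatorname{tr}\pi(\xi)=\langle\theta_\pi,\phi\rangle$. By (S7), the sum in
$$\phi'=\phi-\sum_{\pi\text{ discrete}}\langle\phi,\theta_\pi\rangle\theta_\pi$$
is finite. So $\phi'$ is locally constant, and it is orthogonal to every $\theta_\pi$ by (S1) and (S2). Applying the same construction and (S7) to $\phi'$ gives $\phi'=0$.

**Step 3. The numbers $\langle\theta_\pi,\theta_\rho\rangle$ are rational.**

Let $\alpha\in\operatorname{Aut}(\mathbb C)$ act on roots of unity by the power $a\in\widehat{\mathbb Z}^\times$. Let $h$ be regular, and embed $E=F[h]$ in $M_n(F)$. The element $h^a\in[E^\times]$ generates the same closed subgroup as $h$, so it is regular too.

For a sufficiently small compact open $U\subset G$ normalized by $E^\times$, the values $\theta_\pi(h)$ and $\theta_\pi(h^a)$ are the traces of $h$ and $h^a$ on $\pi^U$. Since $E^\times$ acts there through a finite group,
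$$\alpha(\theta_\pi(h))=\theta_\pi(h^a).$$
By continuity this holds for all $h$. It also holds for $\theta_\rho$. Now $\langle\theta_\pi,\theta_\rho\rangle$ is the average of $\theta_\pi(h)\theta_\rho(h^{-1})$ over a finite quotient of $[D^\times]$, and $h\mapsto h^a$ permutes that quotient. So the average is fixed by every $\alpha$.

**Conclusion.** The $\theta_\rho$ with $\rho$ irreducible and the $\theta_\pi$ with $\pi$ discrete are therefore two bases of the same $\mathbb Q$-space of functions. By unramified twisting, this holds for each scalar by which $\varpi$ may act. Different scalars give independent spaces of functions.

Thus $\rho\mapsto\theta_\rho$ and $\pi\mapsto(-1)^{n-1}\theta_\pi$ embed $R(D^\times)_{\mathbb Q}$ and $\overline R(G)_{\mathbb Q}$ with the same image. This gives unique, mutually inverse maps $JL$ and $LJ$. On both sides, twisting is multiplication by $\chi\circ\det$, and central characters are the eigencharacters of translation by $F^\times$. The remaining assertions follow. ∎

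## 4. Proof of Theorem B for odd $n$

Let $n$ be an odd prime and let $\rho$ be irreducible. We may twist $\rho$, and we always arrange that $\varpi$ acts trivially. It suffices to find a discrete series $\pi$ of $[G]$ with
$$\langle\theta_\pi,\theta_\rho\rangle=1.\tag{3}$$
Indeed, both functions have norm one, so they are equal. The map $\rho\mapsto\pi$ is then injective. It is surjective by (S2), because the $\theta_\rho$ are a Hilbert basis of the class functions.

Fix a character $\psi$ of $F$ that is trivial on $\varpi\mathcal O$ but not on $\mathcal O$. It also gives a character of $k$. Put $\Psi=\psi\circ\operatorname{tr}$.

### 4.1. Finite fields

Let $\Gamma=\mathrm{GL}_n(k)\supset T=k_n^\times$ and $N=n(n-1)/2$. Write $P_y$ for the characteristic polynomial of $y$. To a character $\eta$ of $T$, Green attaches a virtual character $R_\eta$ of $\Gamma$. It is irreducible and cuspidal if $\eta^q\ne\eta$. It has the following properties; see [Gr; Cr, Chapter 7] for the first two and Kondo [Kn] for the third.

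* **(F1)** For every function $\phi$, we have $|\Gamma|^{-1}\sum_gR_\eta(g)\phi(P_g)=|T|^{-1}\sum_t\eta(t)\phi(P_t)$.
* **(F2)** For $b\in k_n\setminus k$, the indicator function of the class of $b$ is $|T|^{-1}\sum_\eta\eta(b)^{-1}R_\eta$.
* **(F3)** For $y\in\Gamma$, we have $\sum_gR_\eta(g)\Psi(gy)=q^N\gamma(\eta)R_\eta(y^{-1})$, where $\gamma(\eta)=\sum_t\eta(t)\Psi(t)$.

**Lemma 1.** *(a) For every function $\phi$ on $k$,*
$$\sum_{z\in k^n}\psi(z_1+\dots+z_n)\,\phi(z_1\cdots z_n)=\sum_{z\in k_n}\Psi(z)\,\phi(\mathrm N_{k_n/k}z).$$
*(b) For $b\in k_n\setminus k$ and $\phi$ supported on $\{P_t:t\in k_n\}$,*
$$\sum_{y\in M_n(k)}\Psi(by)\phi(P_y)=q^N\sum_{t\in k_n}\Psi(bt)\phi(P_t).$$

*Proof.* (a) For characters of $k^\times$ extended by zero, this is the Hasse–Davenport relation, as $n$ is odd. For $\phi=1$ both sides vanish. These functions span.

(b) Suppose first that $\phi(P_0)=0$. Average the left side over the conjugates of $b$, and apply (F2), (F3) and (F1) in turn. The result is
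$$q^N\sum_{t\in T}\phi(P_t)\,\frac1{|T|}\sum_\eta\gamma(\eta)\eta(bt)^{-1}=q^N\sum_{t\in T}\phi(P_t)\Psi(bt).$$
The case of the indicator of $P_0$ follows from that of $P_1$ by the translation $y\mapsto y+1$. ∎

### 4.2. Reduction to a minimal element

For an algebra $A$ filtered by $v$, put $A_r=\{x:v(x)\ge r\}$ and $A_{r+}=\{x:v(x)>r\}$. Let $m\in\frac1n\mathbb Z_{\ge0}$ be least such that $\rho$ is trivial on $1+D_{m+}$. Twist $\rho$ to make $m$ as small as possible. A one-dimensional $\rho$ has the form $\chi\circ\det$ and is handled by (S1), so assume $\dim\rho>1$.

**Suppose $m=0$.** Then $\rho$ is induced from a character of $F^\times D_0^\times$ that comes from a character $\eta\ne\eta^q$ of $T$. On $D_0^\times$ we have $\theta_\rho=\sum_{i=0}^{n-1}\eta^{q^i}$, a function of the characteristic polynomial modulo $\varpi$. Let $\pi$ be induced from $R_\eta$ as in (S4). By (2) and (F1),
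$$\langle\theta_\pi,\theta_\rho\rangle=\frac1{|T|}\sum_{t\in T}\eta(t)\sum_{i=0}^{n-1}\overline{\eta^{q^i}(t)}=1.$$

**From now on $m>0$.** Call $y\in D^\times$ *minimal* if $v(y-a)\le v(y)$ for all $a\in F$. Then either $v(y)\notin\mathbb Z$, or the residue of $\varpi^{-v(y)}y$ generates $k_n$. In both cases, since $n$ is prime,
$$v\Big(\sum_{i=0}^{n-1}a_iy^i\Big)=\min_i v(a_iy^i)\qquad(a_i\in F).\tag{4}$$

The restriction of $\rho$ to $1+D_{m/2+}$ contains a character $\psi_\beta(1+x)=\Psi(\beta x)$ with $v(\beta)=-m$. This $\beta$ is minimal. Otherwise $\beta\in a+D_{(-m)+}$ with $a\in F$, and $m$ is an integer. Since $\det(1+x)\equiv1+\operatorname{tr}x$ modulo $\varpi^{m+1}$ for $x\in D_m$, the character $\psi_\beta$ would agree on $1+D_m$ with some $\chi\circ\det$. Twisting by $\chi^{-1}$ would then lower $m$.

### 4.3. The isometry

Put $E=F[\beta]$, a field of degree $n$. Put $M=\operatorname{End}_F(E)$ and identify $G$ with $M^\times$. Filter $M$ by the operator valuation $v(x)=\min_{z\ne0}(v(xz)-v(z))$.

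Throughout, $A$ denotes $D$ or $M$. Both contain $E$, and $A_0$ is a hereditary order. We recall its usual properties.

* We have $v(xy)\ge v(x)+v(y)$, with equality if one factor lies in $E^\times(1+A_{0+})$.
* The annihilator of $A_r$ under the pairing $\Psi(xy)$ is $A_{(-r)+}$.
* We have $D_0/D_{0+}=k_n$. The ring $M_0/M_{0+}$ is $M_n(k)$ if $E$ is unramified and $k^n$ if $E$ is ramified.

**Lemma 2.** *For $x\in A$, we have $v([\beta,x])=-m+\max_{e\in E}v(x-e)$.*

*Proof.* The inequality $\ge$ is clear. For the converse, it suffices to show that $v([\beta,x])>v(x)-m$ implies $x\in E+A_{v(x)+}$.

First, $v(x)\in v(E^\times)$. This is automatic unless $A=D$ and $E$ is unramified. In that case conjugation by $x$ fixes the residue of $\varpi^m\beta$, hence all of $k_n$, so $v(x)\in\mathbb Z$.

Multiplying by an element of $E^\times$, we may assume $v(x)=0$. The residue of $x$ is then fixed under conjugation by $\beta$. If $E$ is unramified, the fixed ring is the centralizer of $k_n$, which is $k_n$. If $E$ is ramified, $\beta$ acts by a nontrivial cyclic shift of $k^n$ or a nontrivial automorphism of $k_n$, so the fixed ring is $k$. In both cases it is the residue field of $E$. ∎

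**Lemma 3.** *There is an isomorphism of $E$-bimodules $\Phi:D\to M$ such that $\Phi(1)=1$, $\operatorname{tr}(\Phi x\,\Phi y)=\operatorname{tr}(xy)$, and*
$$M_{r+}\subset\Phi(D_{r+})\subset\Phi(D_r)\subset M_r\qquad\text{for }r\in\tfrac12v(E^\times).\tag{5}$$

*Proof.* **Unramified $E$.** Choose a prime element $\Pi$ of $D$ that normalizes $E$. It induces a generator $\sigma$ of $\operatorname{Gal}(E/F)$. Put
$$\Phi\Big(\sum_{|i|<n/2}e_i\Pi^i\Big)=\sum_{|i|<n/2}e_i\sigma^i.$$
In both algebras, the trace pairs the $i$-th summand only with the $(-i)$-th, and by the same formula. The valuations of the two sums are $\min(v(e_i)+i/n)$ and $\min v(e_i)$. These differ by less than $1/2$, which gives (5).

**Ramified $E$.** Let $K/F$ be unramified of degree $n$, with Frobenius $\sigma$. Give $M_K=\operatorname{End}_K(EK)$ the operator valuation. Let $\Sigma$ be conjugation by $\sigma$ on $M_K$, so its fixed ring is $M$.

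As $n$ is odd, there is an integer $a$ with $2a/n\equiv-\operatorname{inv}D$ modulo $\mathbb Z$. Choose $t\in EK$ with $\mathrm N_{EK/E}(t)=\varpi^a$. The cyclic algebra $\Delta=K[t^2\sigma]$ is isomorphic to $D^{\rm op}$, and $EK$ has dimension one over it. So we can identify $D$ with the commutant of $\Delta$, which is the fixed ring of $\operatorname{Ad}(t^2)\Sigma$. By Skolem–Noether we can do this compatibly with $E$.

The terms of $\sum_{i=0}^{n-1}c_i(t^2\sigma)^iz$, with $c_i\in K$, have distinct valuations. Hence $v(\delta z)=v(\delta)+v(z)$ for $\delta\in\Delta$. Each $x\in D^\times$ therefore shifts all valuations on $EK=\Delta\cdot1$ by $v(x(1))$. So the operator valuation restricts to the valuation of $D$.

Let $\zeta\in K$ lift a generator of a normal basis of $k_n/k$. Put $t_i=t\,\sigma(t)\cdots\sigma^{i-1}(t)$, with $t_0=1$, and define operators on $M_K$ by
$$u=\sum_{i=0}^{n-1}\sigma^i(\zeta)\operatorname{Ad}(t_i),\qquad u^*=\sum_{i=0}^{n-1}\sigma^i(\zeta)\operatorname{Ad}(t_i)^{-1}.$$
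They are commuting $E$-bimodule maps, adjoint for the trace form, and $u(1)=u^*(1)$.

The fields $EK$ and $K$ have the same residue field, so units of $EK$ act trivially by conjugation on the graded pieces of $M_K$. On these pieces $\operatorname{Ad}(t_i)=\tau^i$, where $\tau=\operatorname{Ad}(t)$ and $\tau^n=1$. The elements $\sum\sigma^i(\zeta)\tau^{\pm i}$ are units of $k_n[\tau]/(\tau^n-1)$, because the matrix $(\sigma^{i-j}\zeta)$ of a normal basis is invertible. Thus $u$ and $u^*$ are bijections preserving $v$.

It follows that $\Phi=u^*u^{-1}$ preserves $v$ and the trace form, and fixes $1$. Finally, $t\sigma(t_i)=t_{i+1}$ and $t_n\in F$ give
$$\Sigma u\Sigma^{-1}=\operatorname{Ad}(t)^{-1}u,\qquad\Sigma u^*\Sigma^{-1}=\operatorname{Ad}(t)u^*.$$
So $\Sigma\Phi=\Phi\operatorname{Ad}(t^2)\Sigma$, and $\Phi(D)=M$. ∎

In $D$ put $L_r=D_r$, and in $M$ put $L_r=\Phi(D_r)$. Define $L_{r+}$ likewise. For $x\in A$ we have
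$$x\in E+L_r\iff\Psi([\beta,x]w)=1\ \text{ for all }w\in L_{(m-r)+}.\tag{6}$$
In $D$ this is Lemma 2 and duality, and $\Phi$ transports it to $M$.

For positive $r\in\frac12v(E^\times)$, (5) gives $L_rL_r\subset A_{2r}\subset L_{r+}$. So $1+L_{r+}$ and $E^\times(1+L_r)$ are groups. Also $A_r\cap(E+L_r)=L_r$, since $E\cap A_r\subset L_r$.

### 4.4. The representation $\pi$

Put $H_A=E^\times(1+L_{m/2})$, so that $\Phi(H_D)=H_M$. By Lemma 2, $H_D$ is the stabilizer of the character $\psi_\beta$ of the normal subgroup $1+D_{m/2+}$. By Clifford theory, $\rho=\operatorname{Ind}_{H_D}^{D^\times}\Lambda$, where $\Lambda$ is irreducible and is a multiple of $\psi_\beta$ on that subgroup.

Define $\Lambda$ on $H_M$ by $\Lambda(\Phi j)=\Lambda(j)$. In $D$, and hence in $M$,
$$\Lambda(e(1+x+z))=\Lambda(e(1+x))\,\Psi(\beta z)\qquad(e\in E^\times,\ x\in L_{m/2},\ z\in L_{m/2+}).$$
So in both algebras, for $x_1,x_2\in L_{m/2}$ and $x_1'=e_2^{-1}x_1e_2$,
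$$\Lambda\big(e_1(1+x_1)\,e_2(1+x_2)\big)=\Lambda\big(e_1e_2(1+x_1'+x_2)\big)\,\Psi(\beta x_1'x_2).$$
The right side is unchanged by $\Phi$. Hence $\Lambda$ is a representation of $H_M$. It is irreducible, since it has the same image as before.

Suppose $g\in G$ intertwines $\Lambda$. Restricting to $1+M_{m/2+}$ and taking annihilators gives
$$[\beta,g]\in M_{-m/2}\,g+g\,M_{-m/2}.$$
So $v([\beta,g])\ge v(g)-m/2$. By Lemma 2, $g=e(1+x)$ with $e\in E^\times$ and $x\in M_{m/2}$, and $1+x$ also intertwines $\Lambda$.

For $w\in L_{m/2+}$ we have $(1+x)w(1+x)^{-1}\equiv w+[x,w]$ modulo $M_{m+}$, with $[x,w]\in M_m\subset L_{m/2+}$. Intertwining forces $\Psi(\beta[x,w])=1$. By (6), $x\in L_{m/2}$, so $g\in H_M$.

By (S4), $\pi=\text{c-Ind}_{H_M}^G\Lambda$ is irreducible and supercuspidal.

### 4.5. The inner product

Choose additive Haar measures on $D$ and $M$ that correspond under $\Phi$. Since $\Phi$ preserves $|\det|$ on $H_D$, the Haar measures $|\det x|^{-n}dx$ on $H_D$ and $H_M$ correspond too. Scale them so that $[H_A]$ has volume one.

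Put $\lambda=\operatorname{tr}\Lambda$. View $\theta_\rho$ also as a class function on $G$, zero off the elliptic set. By (2) and Frobenius reciprocity, (3) is the equality
$$\int_{[H_M]}\lambda\overline{\theta_\rho}=\int_{[H_D]}\lambda\overline{\theta_\rho}.\tag{7}$$

For $j\in H_A$, measure its closeness to $F$ and to $E$ by
$$d(j)=\max_{a\in F}v(j-a)-v(j),\qquad c(j)=\max_{e\in E}v(j-e)-v(j).$$
Then $0\le d(j)\le c(j)$ and $c(j)\ge m/2$. Each of these numbers is unchanged if $j$ is multiplied by $1+z$ with $v(z)$ larger than that number. Define two disjoint subsets of $H_A$:
$$C_A=\{j:d(j)\ge m\}=F^\times(1+A_m),\qquad S_A=\bigcup_{e\in E^\times,\ d(e)<m}e\,\big(1+L_{(m+d(e))/2}\big).$$
Note that $\Phi(S_D)=S_M$. We show that only these two sets contribute to (7), and that each contributes equally to the two sides.

**Lemma 4.** *For every bounded measurable class function $f$ on $[A^\times]$, the integral of $\lambda f$ over $[H_A\setminus(S_A\cup C_A)]$ is zero.*

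*Proof.* Let $X$ be the part of $H_A\setminus(S_A\cup C_A)$ where $c(j)=c$ and $d(j)=d$. Then $d<m$. Put
$$r=(m+d)/2,\qquad s=(m-d)/2,$$
so that $r+s=m$ and $r=d+s$.

We find a compact group $1+W$ whose conjugation action preserves $X$, and such that $\lambda(uju^{-1})$ has average zero over $u\in1+W$ for each $j\in X$. This proves the lemma. For $u=1+w$, write
$$uju^{-1}=j(1+z),\qquad z=(j^{-1}wj-w)(1+w)^{-1}.$$
Since scalars commute with $w$, we have $v(j^{-1}wj-w)\ge d+v(w)$.

*Case $c<r$.* Take $W=A_{m-c}$. Then $v(z)\ge d+m-c>r$. So $X$ is preserved and $\lambda(uju^{-1})=\lambda(j)\Psi(\beta z)$. As $d+2(m-c)>m$, we may drop the factor $(1+w)^{-1}$ to get
$$\Psi(\beta z)=\Psi\big((j\beta j^{-1}-\beta)w\big).$$
By Lemma 2, $v(j\beta j^{-1}-\beta)=c-m$. So this is a nontrivial character of $W$.

*Case $c\ge r$.* Write $j=e(1+x)$ with $x\in A_r$. Then $d(e)=d$, so $r,s\in\frac12v(E^\times)$. Since $j\notin S_A$, we have $x\notin L_r$. Hence $c=r$ and $x\notin E+L_r$. Thus $X$ consists of the $j\in H_A$ with $d(j)=d$ that lie in $E^\times(1+A_r)$ but not in $E^\times(1+L_r)$. This set is stable under multiplication by $1+L_r$.

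Take $W=L_{s+}\subset A_s$ and put $w'=e^{-1}we$. Computing in $D$ shows that $w'-w\in L_{r+}$. Expanding gives
$$z\equiv(w'-w)-(w'-w)w+[w',x]\pmod{A_{m+}}.$$
So $z\in L_{r+}$. Again $X$ is preserved and $\lambda(uju^{-1})=\lambda(j)\Psi(\beta z)$.

The first term contributes nothing to $\Psi(\beta z)$, since $e$ commutes with $\beta$. Nor does the second: $\operatorname{tr}(\beta(w'-w)w)$ can be computed in $D$, where it has valuation greater than $-m+r+s=0$. What remains is $\Psi([x,\beta]w')$, a nontrivial character of $W$ by (6). ∎

**Lemma 5.** *If $j\in S_D$, then $\Phi j$ is elliptic and $\theta_\rho(\Phi j)=\theta_\rho(j)$.*

*Proof.* Let $j\in e(1+D_{(m+d)/2})$ with $d=d(e)<m$, and put $s=(m-d)/2$. Write $e=a+y$ with $a\in F$ and $y\in E$ minimal, of valuation $\nu=v(j)+d$. Then
$$j=a+y+x,\qquad\Phi j=a+y+\Phi x,\qquad v(x),\,v(\Phi x)\ge\nu+s.$$
We find $\delta\in D_{\nu+3s}$ such that $y+x+\delta$ and $y+\Phi x$ have the same characteristic polynomial. This suffices: since $\nu+3s>v(j)+m$, the element $j+\delta$ lies in $j(1+D_{m+})$. So it is noncentral, hence regular, and $\theta_\rho(j+\delta)=\theta_\rho(j)$.

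Let $\kappa=(\kappa_1,\dots,\kappa_n):A\to F^n$ be the elementary symmetric functions of the eigenvalues, and put
$$B_t=\{(a_i)\in F^n:v(a_i)\ge i\nu+t\text{ for all }i\}.$$
Each $A$ embeds in $M_n(\overline F)$ so that the entries of any $z$ have valuation at least $v(z)$. To see this, rescale the basis $(\beta^i)$ of $E$, or a basis of powers of a prime element of $D$ over a maximal unramified subfield. Consequently, the part of $\kappa(y+z)$ of degree $l$ in $z\in A_{\nu+s}$ lies in $B_{ls}$.

For $b\in F$ and $e'=(b+y)^{-1}\in E$, we have
$$\det(b+y+z)=\det(b+y)\Big(1+\operatorname{tr}(e'z)+\tfrac12\big(\operatorname{tr}(e'z)^2-\operatorname{tr}(e'ze'z)\big)+\cdots\Big).$$
The displayed terms are preserved by $\Phi$. Therefore
$$\kappa(y+\Phi x)-\kappa(y+x)\in B_{3s}.\tag{8}$$

Next, the map $z\mapsto(\operatorname{tr}(y^{i-1}z))_{i=1}^n$ sends $D_{\nu+t}$ onto $B_t$. Indeed, if a character $(a_i)\mapsto\psi(\sum b_ia_i)$ kills its image, then $v(\sum b_iy^{i-1})>-\nu-t$. By (4), $v(b_i)>-i\nu-t$ for all $i$, so the character kills $B_t$. The differential $\ell$ of $\kappa$ at $y$ is
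$$\ell_i(z)=\sum_{l=0}^{i-1}(-1)^l\kappa_{i-1-l}(y)\operatorname{tr}(y^lz).$$
It differs from the preceding map by a triangular automorphism of $B_t$. So $\ell(D_{\nu+t})=B_t$.

Finally, for $x'\in D_{\nu+s}$ and $z\in D_{\nu+t}$ with $t\ge s$, the estimate on matrix entries gives
$$\kappa(y+x'+z)-\kappa(y+x')-\ell(z)\in B_{t+s}.$$
Thus a correction in $D_{\nu+t}$ reduces an error in $B_t$ to an error in $B_{t+s}$. Starting from (8), the sum of the successive corrections converges to the required $\delta$. ∎

By Lemma 5, $S_M$ and $S_D$ contribute equally to (7).

**Lemma 6.** *The sets $C_M$ and $C_D$ contribute equally to (7).*

*Proof.* The integrand is invariant under $F^\times$, and $F\cap D_m=F\cap M_m$. So we must compare
$$I_A=\int_{A_m}\Psi(\beta Y)\,\overline{\theta_\rho(1+Y)}\,dY.$$
For $Y\in A_m$, let $\iota(Y)$ be the reduction modulo $\varpi$ of $P_{\varpi^{-m}Y}$ if $E$ is unramified, and of $\det(\beta Y)$ if $E$ is ramified. It depends only on $P_Y$.

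Elements of $D_m$ with the same $\iota$ are conjugate modulo $D_{m+}$. In the unramified case, conjugate by a power of a prime element. In the ramified case, conjugate by a unit and use Hilbert 90 for $k_n/k$. Hence
$$\overline{\theta_\rho(1+Y)}=\phi(\iota(Y))\qquad(Y\in D_m)$$
for some function $\phi$ supported on $\iota(D_m)$. The same equality holds for elliptic $Y\in M_m$, since an element of $D$ with the same characteristic polynomial lies in $D_m$.

In $I_M$ we may use $\phi(\iota(Y))$ for non-elliptic $Y$ as well. To see this, put $f(g)=\phi(\iota(g-1))$ on the non-elliptic conjugacy classes that meet $1+M_m$, and $f=0$ on the rest of $[G]$. By (2), $\int_{[H_M]}\lambda f=0$. By Lemmas 4 and 5, only $C_M$ contributes. Comparing eigenvalues shows that, within $C_M$, the function $f$ vanishes outside $\varpi^{\mathbb Z}(1+M_m)$. So the added terms integrate to zero, and for both algebras
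$$I_A=\operatorname{vol}(A_{m+})\sum_{Y\in A_m/A_{m+}}\Psi(\beta Y)\,\phi(\iota(Y)).$$

If $E$ is ramified, $\Phi$ preserves $v$, so the two volumes agree. The two sums agree by Lemma 1(a), with $z=\beta Y$.

If $E$ is unramified, $\Phi(D_{m+})/M_{m+}$ has one copy of $k_n$ for each $0<i<n/2$. So $\operatorname{vol}(D_{m+})=q^N\operatorname{vol}(M_{m+})$. Lemma 1(b), with $b$ the residue of $\varpi^m\beta$, gives $I_M=I_D$. ∎

Lemmas 4–6 prove (7), and with it Theorem B for odd $n$.

## 5. Proof of Theorem B for $n=2$

Let $\pi$ be a supercuspidal representation of $[G]$. Put $\theta=\theta_\pi$, which is locally constant on $[D^\times]$ by §3. We show that $-\theta$ is an irreducible character. By (S1) and twisting, the isomorphism $LJ$ then maps the basis of discrete series into the basis of irreducible representations, and hence onto it.

Write $\Theta_\pi(t,\nu)$ for the value of the character at trace $t$ and determinant $\nu$. This function is locally integrable, because trace and determinant belong to a coordinate system on $\{g\in G:g_{21}\ne0\}$. By (S3), $t$ is bounded on its support when $\nu$ stays in a compact subset of $F^\times$.

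Let $\xi$ be a test function on $\{g_{21}\ne0\}$ and put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Supercuspidality gives
$$0=\int_F\operatorname{tr}\big(\pi(\xi)\pi(u(b))\big)\,db=\int_G\frac{\xi(g)}{|g_{21}|}\int_F\Theta_\pi(t,\det g)\,dt\,dg.$$
Therefore
$$\int_F\Theta_\pi(t,\nu)\,dt=0\quad\text{for almost all }\nu.\tag{9}$$

Fix a regular $x\in D^\times$, and embed $E=F[x]$ in $M=M_2(F)$. For $A=M$ or $D$, write $A=E\oplus E\epsilon$, where $\epsilon$ induces the nontrivial automorphism of $E$. Here $\epsilon^2\in F^\times$ is a norm from $E$ if $A=M$, and a non-norm if $A=D$. For $y=a+b\epsilon$,
$$\operatorname{tr}y=\operatorname{tr}a,\qquad\operatorname{tr}(xy)=\operatorname{tr}(xa),\qquad\det y=\mathrm Na-\epsilon^2\,\mathrm Nb.$$
The first two expressions are linear coordinates for $a$. The map $b\mapsto\epsilon^2\mathrm Nb$ carries additive Haar measure on $E$ to additive Haar measure on $F$ restricted to $\epsilon^2\mathrm NE^\times$. The two cosets so obtained partition $F^\times$. Hence, for suitable Haar measures, the map
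$$M\sqcup D\to F^3,\qquad y\mapsto(\operatorname{tr}y,\det y,\operatorname{tr}(xy))$$
preserves measure.

Let $f$ be a bounded class function on $[G]$. Integrate over $v(\det y)\in\{0,1\}$ with density $|\det y|^{-2}$, and apply (9) in the last coordinate. We get
$$\int_{[D^\times]}\theta(xy)f(y)\,dy=-c\int_{[G]}\Theta_\pi(xy)f(y)\,dy.\tag{10}$$
Both integrals converge absolutely, and $c>0$ is independent of $f$.

Take $f(y)=O_y(\xi)$, where $\xi\ge0$ is a test function supported in the elliptic set. The integral on the right of (10) is then the orbital integral at $x$ of $z\mapsto\operatorname{tr}(\pi(z)\pi(\xi))$, a sum of matrix coefficients. By (S3) and (1), it equals
$$\frac{\theta(x)\operatorname{tr}\pi(\xi)}{\deg\pi}=\frac{\theta(x)}{\deg\pi}\int_{[D^\times]}\theta f.$$
Normalize $\xi$ and shrink its support to a point. We obtain
$$\int_{[D^\times]}\theta(xhyh^{-1})\,dh=-c_x\,\theta(x)\theta(y),\qquad c_x>0,$$
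first for regular $y$ and then, by continuity, for all $y$. Setting $y=1$ shows that $c_x\theta(1)=-1$ whenever $\theta(x)\ne0$. Since $\theta\ne0$, we get $\theta(1)<0$ and, for all $x$ and $y$,
$$\theta(1)\int_{[D^\times]}\theta(xhyh^{-1})\,dh=\theta(x)\theta(y).$$

Write $\theta=\sum a_\rho\theta_\rho$. By Schur's lemma, the left side is a combination of the products $\theta_\rho(x)\theta_\rho(y)$. Hence $a_\rho a_{\rho'}=0$ for $\rho\ne\rho'$, and $\theta$ is a multiple of a single $\theta_\rho$. As $\theta$ has norm one and $\theta(1)<0$, we conclude that $\theta=-\theta_\rho$. ∎
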